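\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\newtheorem*{ThmE}{Theorem E}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hardy spaces of harmonic quasiregular mappings]
{The critical Hardy exponent for harmonic quasiregular mappings of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30H10, 30C62; Secondary 31A05}
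\keywords{Harmonic quasiregular mapping, Hardy space, subharmonic function,
Gabriel's inequality}

\begin{abstract}
The basic theorems on analytic Hardy spaces hold for all $p>0$, but many of
them fail for harmonic functions when $p\leq1$. For harmonic $K$-quasiregular
mappings, the sharp subharmonicity theorem of Koji\'c and Pavlovi\'c reaches
only the exponents $p>1-K^{-2}$. Bajrami asked which quasiregularity
assumptions restore Gabriel's inequality for $p\leq1$. First, we prove that
every positive power of the modulus of a planar harmonic $K$-quasiregular
mapping is within a factor $e^{K-1}$ of a subharmonic function. It follows that
the maximal theorem, the Riesz projection theorem, the boundary uniqueness
theorem and Gabriel's inequality hold for these mappings for all $p>0$ and all
$K\geq1$. This solves Bajrami's endpoint problem. Second, we show that the best
constant in the corresponding sub-mean value inequality tends to
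$(K+1)^2/(4K)$ as $p\to0$. Finally, we show that these results are special to
planar targets: for $K>1$ and mappings into $\R^m$ with $m\geq3$, bounded
$p$-th means force non-tangential limits almost everywhere exactly when
$p\geq1-K^{-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries and main results}\label{sec1}

Let $\D$ be the unit disk in $\C=\R^2$, let $\T=\partial\D$, and let $d\sigma$
be the normalized arc length on $\T$. We write $\partial=\partial/\partial z$
and $\db=\partial/\partial\bar z$, so that $\Delta=4\partial\db$. The Poisson
integral of $\varphi\in L^1(\T)$ is denoted by $P[\varphi]$.

\subsection{Hardy spaces}
For $p\in(0,\infty)$ and a continuous mapping $f:\D\to\R^m$, put
$$
M_p^p(r,f)=\int_\T|f(r\zeta)|^p\,d\sigma(\zeta)
\quad\text{and}\quad \|f\|_p=\sup_{0\leq r<1}M_p(r,f).
$$
The space $\mathbf h^p(\D,\R^m)$ consists of the harmonic mappings with
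$\|f\|_p<\infty$, and $H^p$ consists of the analytic functions with this
property. For $\zeta\in\T$, let
$$
\mathcal Nf(\zeta)=\sup\{|f(z)|:\ |z-\zeta|<2(1-|z|)\},
$$
and let $f^*(\zeta)$ be the non-tangential limit of $f$ at $\zeta$, if it
exists. A {\it convex curve} is a subarc of the boundary of a convex set,
possibly the whole boundary.

The following classical results are due to F.~Riesz, Hardy and Littlewood, and
Gabriel (see \cite{Du,Ga}).

\begin{ThmA}
Suppose that $p\in(0,\infty)$ and $f\in H^p$. Then $f^*$ exists almost
everywhere, and $f^*\neq0$ almost everywhere unless $f\equiv0$. Moreover,
$\|\mathcal Nf\|_{L^p}^p\leq C\|f^*\|_{L^p}^p$ with an absolute constant $C$,
and
\begin{equation}\label{gab}
\int_\Gamma|f(z)|^p\,|dz|\leq A\int_\T|f^*(\zeta)|^p\,|d\zeta|
\end{equation}
holds with $A=2$ for every convex curve $\Gamma\subset\D$.
\end{ThmA}

Harmonic functions behave quite differently for small $p$. Hardy and Littlewood
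\cite{HL} found an analytic function which lies in no $H^q$, although its real
part lies in $\mathbf h^p(\D,\R)$ for every $p<1$. For Gabriel's inequality
\eqref{gab}, Das proved the following.

\begin{ThmB}[\cite{Das}]
If $p>1$, then \eqref{gab} holds for all $f\in\mathbf h^p(\D,\C)$ with a
constant $A=A(p)$, and one can take $A(2)=4$. There is no such constant for
$p\in(0,1]$.
\end{ThmB}

\subsection{Harmonic quasiregular mappings}
Throughout, $K\geq1$ and $k=(K-1)/(K+1)$. A harmonic mapping of a plane domain
into $\R^m$, $m\geq2$, is called {\it $K$-quasiregular} if the singular values
$\lambda_1\geq\lambda_2$ of its differential satisfy $\lambda_1\leq K\lambda_2$
everywhere. When $m=2$, such a mapping is constant, sense-preserving or
sense-reversing, and we exclude the last case by conjugation. Thus, locally,
\begin{equation}\label{qr}
f=h+\overline g,\qquad g'=\omega h',\qquad |\omega|\leq k,
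\end{equation}
with $h$ and $g$ analytic. The {\it dilatation} $\omega$ is analytic in the
whole domain. In $\D$ we normalize by $g(0)=0$.

Quasiregularity without harmonicity does not give a Hardy space theory either,
since a bounded quasiregular mapping may fail to have radial limits almost
everywhere. The maximal theorem is known for quasiconformal mappings (see
Zinsmeister \cite{Zi} and Astala and Koskela \cite{AK}). Adamowicz and
Gonz\'alez \cite{AG} extended it to quasiregular mappings subject to growth and
multiplicity conditions. For harmonic quasiregular mappings of arbitrary
multiplicity, the main tool has been a theorem of Koji\'c and Pavlovi\'c.

\begin{ThmC}[\cite{KP}]
If $K>1$ and $f$ is a planar harmonic $K$-quasiregular mapping, then $|f|^q$ is
subharmonic for $q=1-K^{-2}$. This exponent cannot be lowered.
\end{ThmC}

By a standard argument, Theorem C yields the maximal theorem for $p>1-K^{-2}$,
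and hence \eqref{gab} with some constant in that range. Since Theorem C is
sharp, this argument gives nothing for a fixed $p<1$ once $K$ is large.

Bajrami \cite{Ba} recently proved \eqref{gab} for harmonic $K$-quasiregular
mappings with $p=2$ and $A=4K^2/(K^2+1)$. He reached small exponents under
extra hypotheses, such as the subharmonicity of $\log|f|$, and he posed the
following problems (\cite[Problem 7.4 and the first part of Problem 7.2]{Ba}).

\begin{Ques}\label{Q1}
Which quasiregular or harmonic quasiregular assumptions restore Gabriel's
inequality for $p\leq1$?
\end{Ques}

\begin{Ques}\label{Q2}
For which natural classes of quasiregular mappings does $\|f\|_p<\infty$ imply
that $f^*$ exists almost everywhere and
$\|\mathcal Nf\|_{L^p}\leq C\|f^*\|_{L^p}$?
\end{Ques}

We show that harmonicity and quasiregularity together suffice, with no relation
between $p$ and $K$. Our first result gets around the sharpness of Theorem C.

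\begin{Thm}\label{T1}
Suppose that $f$ is a harmonic $K$-quasiregular mapping of a plane domain
$\Omega$ into $\C$. Then, for every $p>0$, there is a continuous subharmonic
function $U$ in $\Omega$ such that
$$
|f|^p\leq U\leq e^{K-1}|f|^p.
$$
\end{Thm}

\begin{Thm}\label{T2}
Let $p\in(0,\infty)$, and suppose that $f=h+\overline g\in\mathbf h^p(\D,\C)$
is $K$-quasiregular. Then the following statements hold.
\begin{enumerate}
\item Both $h$ and $g$ belong to $H^p$, and
$\|h\|_p+\|g\|_p\leq C_1\|f\|_p$, where $C_1=C_1(K,p)$.
\item The limit $f^*$ exists almost everywhere, and
\begin{equation}\label{poisson}
|f(z)|^q\leq e^{K-1}P[|f^*|^q](z)\qquad(z\in\D,\ 0<q\leq p).
\end{equation}
\item $\|\mathcal Nf\|_{L^p}^p\leq C_2e^{2(K-1)}\|f^*\|_{L^p}^p$, where $C_2$
is an absolute constant.
\item Gabriel's inequality \eqref{gab} holds with $A=4e^{2(K-1)}$.
\item If $f^*=0$ on a set of positive measure, then $f\equiv0$.
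\end{enumerate}
\end{Thm}

\begin{Rem}
Theorem \ref{T2} answers Question \ref{Q1} in the whole range $0<p\leq1$, with
a constant independent of $p$. It also shows that the harmonic quasiregular
mappings form a class of the kind sought in Question \ref{Q2}, for every $p>0$.
We do not determine the best constant in (4), which is also asked for in
\cite{Ba}.
\end{Rem}

\subsection{The sub-mean value constant}
Let $S(K,p)$ be the least constant such that
$$
|f(0)|^p\leq S(K,p)\int_\T|f^*|^p\,d\sigma
$$
for all $K$-quasiregular $f\in\mathbf h^p(\D,\C)$. Theorem C gives $S(K,p)=1$
for $p\geq1-K^{-2}$, and \eqref{poisson} gives $S(K,p)\leq e^{K-1}$ for all
$p>0$. Our next result finds the limit of this constant at $p=0$.

\begin{Thm}\label{T3}
For every $K\geq1$,
$$
\lim_{p\to0^+}S(K,p)=\frac{1}{1-k^2}=\frac{(K+1)^2}{4K}.
$$
\end{Thm}

\begin{Rem}
An inequality $\log|f(0)|\leq c(K)+\int_\T\log|f^*|\,d\sigma$ would imply
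$S(K,p)\leq e^{pc(K)}$, and this bound tends to $1$. So Jensen's inequality
fails for every $K>1$, even with an additive constant. In particular, $|f|$ is
not comparable to a logarithmically subharmonic function with constants
depending only on $K$.
\end{Rem}

\subsection{Harmonic quasiregular surfaces}
The computation behind Theorem C works in every target dimension, which
suggests the following question.

\begin{Ques}\label{Q3}
Does Theorem \ref{T2}(2) hold for harmonic $K$-quasiregular mappings of $\D$
into $\R^m$ when $m\geq3$?
\end{Ques}

The answer is negative, and here the exponent of Theorem C is the true
threshold.

\begin{Thm}\label{T4}
Let $K>1$ and $m\geq3$.
\begin{enumerate}
\item If $p\geq1-K^{-2}$, then every $K$-quasiregular
$X\in\mathbf h^p(\D,\R^m)$ has finite non-tangential limits almost everywhere.
\item If $0<p<1-K^{-2}$, then there is a harmonic $K$-quasiregular mapping
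$X:\D\to\R^m$ such that
$$
\lim_{r\to1^-}M_p(r,X)=0\quad\text{and}\quad
\sup_{0<r<1}|X(r\zeta)|=\infty\ \text{ for every }\zeta\in\T.
$$
\end{enumerate}
\end{Thm}

Thus the critical exponent is $0$ for $m=2$, and $1-K^{-2}$ for all $m\geq3$.
Domains of dimension three or more are not treated here.

Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec2},
Theorem \ref{T3} in Section \ref{sec3}, and Theorem \ref{T4} in
Section \ref{sec4}.

\section{Hardy space theorems for planar harmonic quasiregular mappings}
\label{sec2}

In this section we prove Theorems \ref{T1} and \ref{T2}. We measure $f(z)$ in a
norm adapted to $\omega(z)$, and we absorb the resulting error terms by a
subharmonic function of $\omega$. A related absorption appears in Rosay's proof
that pseudoholomorphic curves are pluripolar \cite{Ro}. Ivashkovich and Rosay
\cite{IR} used pluripolarity to prove boundary uniqueness for such curves.

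We shall need the theorem of Burkholder, Gundy and Silverstein.

\begin{ThmD}[\cite{BGS}]
Let $p\in(0,\infty)$, and let $F=u+iv$ be analytic in $\D$ with $v(0)=0$. If
$\mathcal Nu\in L^p(\T)$, then $F\in H^p$ and
$\|F\|_p\leq C(p)\|\mathcal Nu\|_{L^p}$.
\end{ThmD}

Let $h$, $g$ and $\omega$ be any analytic functions satisfying \eqref{qr}. We
allow $h'\equiv0$. Put
$$
J=1-|\omega|^2,\qquad W=f-\overline\omega\,\overline f,\qquad
Q=\frac{|W|^2}{J}.
$$
Since $(1-|\omega|)|f|\leq|W|\leq(1+|\omega|)|f|$, we have
\begin{equation}\label{Qf}
K^{-1}|f|^2\leq Q\leq K|f|^2.
\end{equation}
On the set where $f\neq0$, let $\theta$ be a local branch of $\arg W$, and put
$$
L=\log Q,\qquad \xi=\frac{Jh'}{W},\qquad
\beta=\frac{e^{2i\theta}\omega'}{J},\qquad
\mu=\overline\omega e^{-2i\theta}.
$$
Direct differentiation gives
\begin{equation}\label{logJ}
-\partial\log J=\mu\beta\quad\text{and}\quad
-\partial\db\log J=|\beta|^2.
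\end{equation}

\begin{Lem}\label{L1}
On the set where $f\neq0$,
\begin{align}
\partial L&=\xi-\beta, &
\partial\db L&=2\re(\overline\beta\,\partial L)+3|\beta|^2,\label{key}\\
2i\,\partial\theta&=\partial L+(2+\mu)\beta, &
\partial\db\theta&=\im(\overline\beta\,\partial L).\label{arg}
\end{align}
\end{Lem}

\begin{proof}
From $g'=\omega h'$ we get
$$
\partial W=Jh',\qquad \db W=-\overline{\omega'}\,\overline f,\qquad
\partial\db W=-\overline{\omega'}\,\omega h'.
$$
Since $J\overline f=\overline W+\omega W$, these identities can be written as
$$
\frac{\partial W}{W}=\xi,\qquad
\frac{\db W}{W}=-\overline\beta(1+\overline\mu),\qquad
\frac{\partial\db W}{W}=-\overline\beta\,\overline\mu\,\xi.
$$
Hence $\partial\log W=\xi$, $\partial\log\overline W=-(1+\mu)\beta$ and
$$
\partial\db\log W=-\overline\beta\,\overline\mu\,\xi
+\xi\overline\beta(1+\overline\mu)=\overline\beta\xi.
$$
Now $L=\log W+\log\overline W-\log J$, so \eqref{logJ} gives
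$$
\partial L=\xi-\beta\quad\text{and}\quad
\partial\db L=2\re(\overline\beta\xi)+|\beta|^2.
$$
Likewise, $2i\,\partial\theta=\xi+(1+\mu)\beta$ and
$\partial\db\theta=\im(\overline\beta\xi)$. Substituting
$\xi=\partial L+\beta$ completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}
If $p\geq1$, take $U=|f|^p$. Suppose that $p<1$, and put $s=p/2$. Let
$$
\psi(r)=\frac{2r}{1-r}-\log\frac{1+r}{1-r}\qquad(0\leq r<1).
$$
Then
$$
\psi'(r)=\frac{4r}{(1-r)(1-r^2)}\quad\text{and}\quad
\psi''(r)+\frac{\psi'(r)}{r}=\frac{4(2+r+r^2)}{(1-r)(1-r^2)^2}.
$$
Since $\psi'(0)=0$, the function $\Psi=\psi(|\omega|)$ is of class $C^2$. With
$r=|\omega|$, we obtain, where $f\neq0$,
$$
|\partial\Psi|=\frac{2r}{1-r}|\beta|\quad\text{and}\quad
\partial\db\Psi=\frac{2+r+r^2}{1-r}|\beta|^2.
$$
Therefore
\begin{equation}\label{weight}
\partial\db\Psi-2|\beta||\partial\Psi|=(2-r)|\beta|^2\geq|\beta|^2.
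\end{equation}

Define
$$
U=K^sQ^se^\Psi.
$$
We have $0\leq\Psi\leq\psi(k)=K-1-\log K$. So \eqref{Qf} gives
$$
|f|^p\leq U\leq K^{p-1}e^{K-1}|f|^p\leq e^{K-1}|f|^p.
$$
Where $f\neq0$, put $v=\partial\log U=s\,\partial L+\partial\Psi$. By
\eqref{key} and \eqref{weight},
\begin{align*}
\frac{\partial\db U}{U}
&=|v|^2+s\,\partial\db L+\partial\db\Psi\\
&=|v|^2+2\re\big(\overline\beta(v-\partial\Psi)\big)+3s|\beta|^2
+\partial\db\Psi\\
&\geq|v+\beta|^2+3s|\beta|^2\geq0.
\end{align*}
Thus the continuous non-negative function $U$ is subharmonic on $\{U>0\}$. At
its zeros the sub-mean value inequality is trivial, so $U$ is subharmonic in
$\Omega$. \qed

\subsection*{Proof of Theorem \ref{T2}}
Let $U$ be the function given by Theorem \ref{T1} for the exponent $p/2$, and
put $U_r(\zeta)=U(r\zeta)$. Then
$$
\|U_r\|_{L^2}^2\leq e^{2(K-1)}\|f\|_p^p\quad\text{and}\quad
U(rz)\leq P[U_r](z).
$$
If $\varphi$ is a weak limit of $U_r$ in $L^2(\T)$ along a sequence $r\to1$,
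then $|f|^{p/2}\leq U\leq P[\varphi]$. The maximal theorem for Poisson
integrals in $L^2$ gives
\begin{equation}\label{max}
\|\mathcal Nf\|_{L^p}^p\leq C_2e^{2(K-1)}\|f\|_p^p.
\end{equation}

We have $\re f=\re(h+g)$, $\im f=\re(-i(h-g))$ and
$|h(0)|=|f(0)|\leq\mathcal Nf$. Apply Theorem D to $h+g$ and to $-i(h-g)$,
after subtracting suitable imaginary constants. This gives
$\|h\pm g\|_p\leq C'(p)\|\mathcal Nf\|_{L^p}$, and (1) follows from
\eqref{max}.

By (1) and Theorem A, $f^*$ exists almost everywhere. For $0<q\leq p$,
Theorem \ref{T1} gives
$$
|f(rz)|^q\leq e^{K-1}P\big[|f(r\,\cdot)|^q\big](z).
$$
Let $r\to1$. By \eqref{max} and dominated convergence, we obtain
\eqref{poisson}, and (2) is proved.

Taking $q=p/2$ in \eqref{poisson}, we get
$$
|f|^p\leq e^{2(K-1)}\big(P[|f^*|^{p/2}]\big)^2.
$$
Now (3) follows from the maximal theorem in $L^2$, and (4) follows from
Theorem B with exponent $2$, applied to $P[|f^*|^{p/2}]$.

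To prove (5), suppose that $f\not\equiv0$, and let $E=\{f^*\neq0\}$. Letting
$q\to0$ in \eqref{poisson} gives $P[\mathbf 1_E](z)\geq e^{1-K}$ whenever
$f(z)\neq0$. Such points are dense, so this inequality holds throughout $\D$.
By Fatou's theorem, $\mathbf 1_E\geq e^{1-K}$ almost everywhere, that is,
$\sigma(E)=1$. \qed

\section{The sharp sub-mean value constant for small exponents}\label{sec3}

In this section we prove Theorem \ref{T3}. Both bounds come from one family of
functions, which depend on the argument of $W$ as well as on its modulus. We
keep the notation of Section \ref{sec2}. For $t>0$ and $0<s\leq1$, put
$$
\chi=-\frac{2\re\mu}{1+t|\mu|^2},\qquad \gamma=t(1+t|\mu|^2),\qquad
B=Q^sJ^{-t}e^{s^2\chi},
$$
with $B=0$ where $f=0$. The value of $B$ is determined by the values of $f$ and
$\omega$, and we write $B=B(f,\omega)$. The function $B(u,v)$ is continuous on
$\C\times\D$, smooth where $u\neq0$, and positively homogeneous of degree $2s$
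in $u$. Also, $B(1,0)=1$. With $\kappa_s=K^se^{2s^2}$, it follows from
\eqref{Qf} and $|\chi|\leq2$ that
\begin{equation}\label{Bf}
\kappa_s^{-1}|f|^{2s}\leq J^tB\leq\kappa_s|f|^{2s}.
\end{equation}

\begin{Lem}\label{L2}
Let $y=s\,\partial L$. On the set where $f\neq0$,
\begin{equation}\label{levi}
\frac{\partial\db B}{B}
=\gamma\left|\beta+\frac{1+t\overline\mu}{\gamma}\,y\right|^2
+\frac{t-1}{\gamma}|y|^2+O\big(s(|y|^2+|\beta|^2)\big),
\end{equation}
where the implied constant depends only on $t$.
\end{Lem}

\begin{proof}
As a function of $(\omega,\theta)\in\D\times\R$, $\chi$ has bounded first and
second derivatives, and $\chi_{\theta\theta}=-4\chi$. Since
$|\omega'|\leq|\beta|$, the chain rule and \eqref{arg} give
$$
\partial\chi=O(|\partial L|+|\beta|),\qquad
\partial\db\chi=-\chi|\partial L|^2+O(|\beta||\partial L|+|\beta|^2).
$$
Together with \eqref{logJ} and \eqref{key}, this yields
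\begin{align*}
\partial\log B&=y+t\mu\beta+O\big(s(|y|+|\beta|)\big),\\
\partial\db\log B&=2\re(\overline\beta y)+t|\beta|^2-\chi|y|^2
+O\big(s(|y|^2+|\beta|^2)\big).
\end{align*}
Up to the stated error,
$\partial\db B/B=\partial\db\log B+|\partial\log B|^2$ therefore equals
$$
(1-\chi)|y|^2+2\re\big((1+t\overline\mu)y\overline\beta\big)+\gamma|\beta|^2.
$$
Since $(1-\chi)\gamma-|1+t\mu|^2=t-1$, completing the square gives
\eqref{levi}.
\end{proof}

For the lower bound, we attach small disks along the boundary of a given
mapping. For $u,v,a,b\in\C$, let
$$
\mathcal M(u,v;a,b)(w)
=\Big(u+aw+\overline{vaw+\tfrac12abw^2},\ v+bw\Big).
$$
As a function of $w$, this is a pair $(h+\overline g,\omega)$ with
$g'=\omega h'$. The next lemma is a simple form of the Riemann--Hilbert
approximation for Legendrian curves of Alarc\'on, Forstneri\v c and L\'opez
\cite{AFL}.

\begin{Lem}\label{L3}
Let $h,g,\omega$ be polynomials with $g'=\omega h'$, let $f=h+\overline g$, and
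let $a,b$ be Laurent polynomials. For all large $N$, there are polynomials
$h_N,g_N,\omega_N$ with $g_N'=\omega_Nh_N'$ such that
$f_N=h_N+\overline{g_N}$ satisfies $f_N(0)=f(0)$ and, uniformly on $\T$,
$$
(f_N(\zeta),\omega_N(\zeta))
=\mathcal M\big(f(\zeta),\omega(\zeta);a(\zeta),b(\zeta)\big)(\zeta^N)+O(1/N).
$$
\end{Lem}

\begin{proof}
Put $h_N=h+az^N$, $\omega_N=\omega+bz^N$ and
$g_N=g(0)+\int_0^z\omega_Nh_N'$. The polynomial
$g_N-g-\omega az^N-\frac12abz^{2N}$ vanishes at $0$, and its derivative is
$$
(bh'-a\omega')z^N+\tfrac12(a'b-ab')z^{2N}.
$$
Termwise integration shows that this polynomial is $O(1/N)$ on $\T$.
\end{proof}

We shall also use the fact that
\begin{equation}\label{avg}
\lim_{N\to\infty}\int_\T F(\zeta,\zeta^N)\,d\sigma(\zeta)
=\int_\T\int_\T F(\zeta,w)\,d\sigma(w)\,d\sigma(\zeta)
\end{equation}
for every $F\in C(\T^2)$. This is clear for $F=\zeta^jw^l$, and the general
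case follows by uniform approximation.

\subsection*{Proof of Theorem \ref{T3}}
Since $S(1,p)=1$, we may assume that $K>1$.

\medskip\noindent{\bf Step 1.} {\it The upper bound.}
Fix $t>1$. The Hermitian form in $(y,\beta)$ on the right of \eqref{levi} is
positive definite, uniformly in $|\mu|\leq1$. Hence, for all small $s$ and all
$K$-quasiregular $f\in\mathbf h^{2s}(\D,\C)$, the function $B(f,\omega)$ is
subharmonic where it is positive, and so in all of $\D$. By \eqref{Bf},
$$
|f(0)|^{2s}\leq\kappa_sB(f(0),\omega(0))
\leq\kappa_s^2(1-k^2)^{-t}M_{2s}^{2s}(r,f).
$$
Let $r\to1$ and use Theorem \ref{T2}(3). We get
$S(K,2s)\leq\kappa_s^2(1-k^2)^{-t}$. Letting $s\to0$ and then $t\to1$ gives
$\limsup_{p\to0}S(K,p)\leq(1-k^2)^{-1}$.

\medskip\noindent{\bf Step 2.} {\it Disks on which the mean of $B$ decreases.}
Fix $0<t<1$ and $0<k_1<k_2<k$. Let $u\neq0$ and $v\in\D$, and consider the pair
$\mathcal M(u,v;a,b)$ at $w=0$. There $W,J,e^{2i\theta},\mu$ and $\gamma$
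depend only on $(u,v)$, while
$$
\beta=e^{2i\theta}b/J\quad\text{and}\quad y=s(Ja/W-\beta).
$$
So there are unique values $a=a_0(u,v)$ and $b=b_0(u,v)$ for which $y=1$ and
$\beta=-(1+t\overline\mu)/\gamma$. They are continuous in $(u,v)$, and
positively homogeneous in $u$ of degrees $1$ and $0$, respectively. For this
choice, \eqref{levi} reads
$$
\partial\db B/B=(t-1)/\gamma+O(s),\qquad t\leq\gamma\leq2t.
$$
Fix any $s$ so small that the right side has a negative upper bound.

We now use Taylor's formula, the homogeneity in $u$, and the compactness of
$\{|u|=1,\ |v|\leq k_2\}$. They give $c,\delta>0$ with the following property.
If $u\neq0$, $|v|\leq k_2$ and $0\leq\rho\leq\delta$, then
$\mathcal M(u,v;\rho a_0,\rho b_0)$ maps $\T$ into the open set
$$
G=(\C\setminus\{0\})\times\{|v|<k\},
$$
and
\begin{equation}\label{drop}
\int_\T B\big(\mathcal M(u,v;\rho a_0,\rho b_0)(w)\big)\,d\sigma(w)
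\leq(1-c\rho^2)B(u,v).
\end{equation}
Choose a continuous function $\rho:\D\to[0,\delta]$ with $\rho(v)=\delta$ for
$|v|\leq k_1$ and $\rho(v)=0$ for $|v|\geq k_2$. With $\rho=\rho(v)$, both
conclusions hold for all $(u,v)\in G$.

\medskip\noindent{\bf Step 3.} {\it The lower bound.}
Let $\mathcal P$ be the set of pairs $(f,\omega)$, $f=h+\overline g$, such that
$h,g,\omega$ are polynomials, $g'=\omega h'$, $f(0)=1$, and $(f,\omega)$ maps
$\T$ into $G$. By the maximum principle, each such $f$ is $K$-quasiregular in
$\D$. Put
$$
I(f,\omega)=\int_\T B(f,\omega)\,d\sigma\quad\text{and}\quad
I_*=\inf_{\mathcal P}I.
$$
The constant pair $(1,0)$ shows that $I_*\leq1$. We claim that every
$(f,\omega)\in\mathcal P$ satisfies
\begin{equation}\label{inf}
I_*\leq I(f,\omega)
-c\delta^2\int_{\T\cap\{|\omega|\leq k_1\}}B(f,\omega)\,d\sigma.
\end{equation}
Indeed, approximate $\rho(\omega)a_0(f,\omega)$ and
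$\rho(\omega)b_0(f,\omega)$ uniformly on $\T$ by Laurent polynomials $a$ and
$b$, and apply Lemma \ref{L3}. If the approximation is close enough, then
$(f_N,\omega_N)\in\mathcal P$ for all large $N$. By \eqref{avg} and
\eqref{drop}, $\lim_NI(f_N,\omega_N)$ is at most the right side of \eqref{inf}
plus an error which tends to $0$ with the error of approximation. This proves
the claim.

Take a minimizing sequence for $I$. Along it, the integral in \eqref{inf} tends
to $0$. On the rest of $\T$, \eqref{Bf} gives
$|f|^{2s}\leq\kappa_s(1-k_1^2)^tB$. Hence, along this sequence,
$$
\limsup\int_\T|f|^{2s}\,d\sigma\leq\kappa_s(1-k_1^2)^t.
$$
Since $f(0)=1$, we have $S(K,2s)\geq\kappa_s^{-1}(1-k_1^2)^{-t}$ for all small
$s$. Letting $s\to0$, and then $t\to1$ and $k_1\to k$, we obtain
$\liminf_{p\to0}S(K,p)\geq(1-k^2)^{-1}$. \qed

\section{The critical exponent for harmonic quasiregular surfaces}\label{sec4}

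In this section we prove Theorem \ref{T4}. In the plane, the direction of
greatest stretching is governed by the bounded analytic function $\omega$. We
show that in $\R^3$ it can be prescribed anew near the boundary, as often as we
wish. To do so, we extend to bounded distortion the Riemann--Hilbert method for
null curves of Alarc\'on and Forstneri\v c \cite{AF}. We then lower an $L^p$
mean by repeated corrections, in the manner of Wolff \cite{Wo}.

The positive statement uses the local Fatou theorem of Privalov and Calder\'on.

\begin{ThmE}[{see \cite[Chapter XIV]{Zy}}]
If a harmonic function in $\D$ is non-tangentially bounded at each point of a
measurable set $E\subset\T$, then it has a finite non-tangential limit at
almost every point of $E$.
\end{ThmE}

Let $K>1$. For $\phi\in\C^3$, write $\phi\cdot\phi=\sum_j\phi_j^2$, and put
$$
\cC=\Big\{\phi\in\C^3:\ |\phi\cdot\phi|<\frac{K^2-1}{K^2+1}\,|\phi|^2\Big\}.
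$$
If $X$ maps into $\R^3$ and $\phi=2\,\partial X$, then
$|\phi|^2=\lambda_1^2+\lambda_2^2$ and
$|\phi\cdot\phi|=\lambda_1^2-\lambda_2^2$. So $\phi\in\cC$ if and only if
$\lambda_1<K\lambda_2$. The set $\cC$ is open and invariant under
multiplication by non-zero complex numbers. Its elements are the vectors
$e^{i\alpha}(\lambda_1e_1+i\lambda_2e_2)$, where $\alpha\in\R$,
$e_1,e_2\in\R^3$ are orthonormal and $\lambda_2\leq\lambda_1<K\lambda_2$.
Hence $\cC$ is path connected.

We call a harmonic polynomial mapping $X:\C\to\R^3$ {\it admissible} if
$\partial X(\overline\D)\subset\cC$.

\begin{Lem}\label{L4}
Suppose that the continuous loops $\phi,a:\T\to\cC$ are homotopic in $\cC$.
Then there are an integer $\ell\geq1$ and continuous mappings
$b_0,\ldots,b_\ell:\T\to\C^3$, with $b_0=\phi$ and $b_\ell=a$, such that
\begin{equation}\label{poly}
\sum_{j=0}^\ell b_j(\zeta)w^j\in\cC\qquad(\zeta\in\T,\ w\in\C).
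\end{equation}
Moreover, \eqref{poly} persists under small uniform perturbations of
$b_0,\ldots,b_\ell$.
\end{Lem}

\begin{proof}
For loops $\phi,a$ in $\cC$, write $\phi\prec a$ if such a polynomial $\Phi$
exists. In that case, $\sum_jb_j(\zeta)w_0^{\ell-j}w_1^j$ lies in $\cC$ on the
compact set $\T\times\{|w_0|+|w_1|=1\}$. So, for some $c>0$,
\begin{equation}\label{dist}
\operatorname{dist}\big(\Phi(\zeta,w),\C^3\setminus\cC\big)\geq c(1+|w|)^\ell.
\end{equation}
This proves the assertion about perturbations. From now on we suppress $\zeta$.

First, the relation $\prec$ is transitive. Let $\Phi_1$, of degree $\ell$,
realize $\phi\prec a$, and let $\Phi_2$ realize $a\prec\widetilde a$. For small
$\delta>0$, put
$$
\Phi(w)=\Phi_1(w)+w^\ell\big(\Phi_2(\delta w)-a\big).
$$
Then
\begin{align*}
\Phi(w)&=\Phi_1(w)+O(\delta^{1/2}|w|^\ell)
&&\text{for }|w|\leq\delta^{-1/2},\\
w^{-\ell}\Phi(w)&=\Phi_2(\delta w)+O(\delta^{1/2})
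&&\text{for }|w|\geq\delta^{-1/2}.
\end{align*}
By \eqref{dist} for $\Phi_1$ and $\Phi_2$, all values of $\Phi$ lie in $\cC$
when $\delta$ is small. The leading coefficient of $\Phi$ is a positive
constant times $\widetilde a$. Rescaling $w$ gives $\phi\prec\widetilde a$.

Second, $\phi\prec\overline\phi$ for every loop $\phi$ in $\cC$. The vectors
$\re\phi$ and $\im\phi$ are linearly independent. Let $\nu$ be their normalized
cross product, and put
$$
\Phi(w)=\phi+i\sqrt2\,|\phi|\,\nu\,w+\overline\phi\,w^2.
$$
Then $\Phi\cdot\Phi=\phi\cdot\phi+\overline{\phi\cdot\phi}\,w^4$, while
$$
|\Phi|^2=|\phi+\overline\phi w^2|^2+2|\phi|^2|w|^2\geq|\phi|^2(1+|w|^4).
$$
Hence $\Phi(w)\in\cC$ for all $w$.

It follows that $\phi\prec\overline\phi\prec\phi$, and so $\phi\prec\phi$. By
stability under perturbations, every loop has a uniform neighborhood in which
any two loops are related. Subdivide a homotopy from $\phi$ to $a$ finely
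enough. Transitivity then gives $\phi\prec a$.
\end{proof}

\begin{Lem}\label{L5}
Suppose that $X$ is admissible, $a:\overline\D\to\cC$ is continuous, and
$\varepsilon>0$. Then there are arbitrarily large integers $N$ for which some
admissible $\widetilde X$ satisfies
\begin{equation}\label{RH}
\big|\widetilde X(z)-X(z)-\re(a(z)z^N)\big|<\varepsilon
\qquad(z\in\overline\D).
\end{equation}
\end{Lem}

\begin{proof}
Let $\phi=2\,\partial X$. The loops $\phi|_\T$ and $a|_\T$ are null-homotopic
in the path connected set $\cC$, so Lemma \ref{L4} applies. Keep $b_0=\phi$,
and replace $b_1,\ldots,b_\ell$ by sufficiently close Laurent polynomials. Then
there is $r_0<1$ such that
$$
\sum_{j=0}^\ell b_j(z)w^j\in\cC\quad\text{and}\quad
|b_\ell(z)-a(z)|<\frac\varepsilon2\qquad(r_0\leq|z|\leq1,\ w\in\C).
$$
For a large integer $n$, put $N=\ell n+1$ and
$$
\phi_n(z)=\phi(z)+\sum_{j=1}^\ell b_j(z)\big((\ell n)^{1/\ell}z^n\big)^j,
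\qquad \widetilde X(z)=X(0)+\re\int_0^z\phi_n.
$$
The polynomial $\phi_n$ takes values in $\cC$ for $r_0\leq|z|\leq1$. It tends
to $\phi$ uniformly on $|z|\leq r_0$. So $\widetilde X$ is admissible for large
$n$.

Integrate termwise. On $\overline\D$, the term with index $j<\ell$ contributes
$O(n^{j/\ell-1})$, and the last term contributes $b_\ell(z)z^N+O(1/n)$. Both
$b_\ell(z)z^N$ and $a(z)z^N$ tend to $0$ uniformly on $|z|\leq r_0$. Thus
\eqref{RH} holds for large $n$.
\end{proof}

Let $0<p<1$, $R<1$ and $\eta>0$. By taking $\varepsilon$ small and $N$ large in
Lemma \ref{L5}, we can also arrange that
\begin{align}
|\widetilde X-X|&<\eta\quad\text{on }|z|\leq R,\label{c1}\\
\|\widetilde X-X\|_p^p&\leq\int_\T|a|^p\,d\sigma+\eta,\label{c2}\\
M_p^p(1,\widetilde X)&\leq\int_\T\int_\T
\big|X(\zeta)+\re(a(\zeta)w)\big|^p\,d\sigma(w)\,d\sigma(\zeta)+\eta.
\label{c3}
\end{align}
Here \eqref{c2} holds because $\sup_rr^{Np}M_p^p(r,a)\to M_p^p(1,a)$ as
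$N\to\infty$, and \eqref{c3} follows from \eqref{avg}.

\begin{Lem}\label{L6}
Let $0<p<1-K^{-2}$. There is a constant $C_3=C_3(K,p)$ with the following
property. For every admissible $X$, every $R<1$ and every $\eta>0$, there is an
admissible $Y$ such that
$$
|Y-X|<\eta\ \text{ on }|z|\leq R,\qquad M_p^p(1,Y)<\eta,\qquad
\|Y-X\|_p^p\leq C_3M_p^p(1,X).
$$
\end{Lem}

\begin{proof}
Choose $\Lambda\in(1,K)$ with $(1-p)\Lambda^2>1$. As $\delta\to0$,
\begin{align*}
\vartheta_0&:=\frac1{2\pi}\int_0^{2\pi}
\big((1+\delta\Lambda\cos\alpha)^2+\delta^2\sin^2\alpha\big)^{p/2}\,d\alpha\\
&\phantom{:}=1-\frac{p\delta^2}{4}\big((1-p)\Lambda^2-1\big)+O(\delta^3).
\end{align*}
Fix $\delta>0$ such that $\vartheta_0<1$ and $\delta^2(\Lambda^2+1)\leq1$, and
fix $\vartheta\in(\vartheta_0,1)$.

Since $X$ is non-constant, $M_p(1,X)>0$. After adding an arbitrarily small
constant vector, we may assume that $X\neq0$ on $\T$. As the unit sphere of
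$\R^3$ is simply connected, we can write $X=\lambda e_1$ on $\T$, where
$\lambda>0$ and the unit vector $e_1$ are continuous on $\overline\D$. Vector
bundles over a disk are trivial, so there is a continuous unit vector
$e_2\perp e_1$ on $\overline\D$. Put
$$
a=\delta\lambda(\Lambda e_1+ie_2).
$$
Then $a(\overline\D)\subset\cC$, $|a|\leq|X|$ on $\T$, and the double integral
in \eqref{c3} equals $\vartheta_0M_p^p(1,X)$. By \eqref{c1}--\eqref{c3}, there
is an admissible $\widetilde X$, as close to $X$ on $|z|\leq R$ as we like,
such that
$$
M_p^p(1,\widetilde X)\leq\vartheta M_p^p(1,X)\quad\text{and}\quad
\|\widetilde X-X\|_p^p\leq2M_p^p(1,X).
$$
Repeat this step finitely many times. Since $\|\cdot\|_p^p$ is subadditive, the
lemma follows with $C_3=2/(1-\vartheta)$.
\end{proof}

\subsection*{Proof of Theorem \ref{T4}}
Put $q=1-K^{-2}$.

\medskip\noindent{\bf Case 1.} Suppose that $p\geq q$.

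Where $X\neq0$, we have $|\nabla|X||\leq\lambda_1$, and so
\begin{align*}
\Delta|X|^q
&=q|X|^{q-2}\big(\lambda_1^2+\lambda_2^2-(2-q)|\nabla|X||^2\big)\\
&\geq q|X|^{q-2}\big(\lambda_2^2-K^{-2}\lambda_1^2\big)\geq0.
\end{align*}
Thus $|X|^q$ is subharmonic. Its integral means are bounded, so it has a
positive harmonic majorant. By Fatou's theorem, $X$ is non-tangentially bounded
almost everywhere. Theorem E, applied to each coordinate, proves (1).

\medskip\noindent{\bf Case 2.} Suppose that $0<p<q$.

It suffices to treat $m=3$. Place closed arcs $I_2,I_3,\ldots$ with
$\sigma(I_j)=1/j$ end to end around $\T$. Every point of $\T$ lies in
infinitely many of them. We shall construct admissible mappings $X_j$ and radii
$R_j<r_j<R_{j+1}$ tending to $1$ such that, for all $j\geq2$,
\begin{enumerate}
\item[(i)] $M_p^p(r,X_j)\leq2^{-j}$ for $R_j\leq r\leq1$;
\item[(ii)] $|X_{j+1}-X_j|\leq2^{-j}$ on $|z|\leq R_j$;
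\item[(iii)] $\|X_{j+1}-X_j\|_p^p\leq C_4j^{-1/2}$, where $C_4=C_4(K,p)$;
\item[(iv)] $|X_{j+1}(r_j\zeta)|\geq j^{1/(2p)}$ for $\zeta\in I_j$.
\end{enumerate}

Let $R_2=1/2$, and let $X_2$ be a small positive multiple of
$z\mapsto(\re z,\im z,0)$. Suppose that $X_j$ and $R_j$ satisfy (i). Then
$$
\int_{I_j}\big(|X_j|+j^{1/(2p)}+3\big)^p\,d\sigma
\leq2^{-j}+j^{-1/2}+\frac3j<5j^{-1/2}.
$$
So there is a positive continuous function $\lambda$ on $\overline\D$ with
$$
\lambda\geq|X_j|+j^{1/(2p)}+3\ \text{ on }I_j\quad\text{and}\quad
\int_\T\lambda^p\,d\sigma<5j^{-1/2}.
$$
Put $a=\lambda\cdot(1,i,0)$. Then $a$ takes values in $\cC$, and
$|\re(aw)|=\lambda$ for $|w|=1$. By \eqref{RH}--\eqref{c2}, there is an
admissible $\widetilde X$ such that
$$
|\widetilde X-X_j|<2^{-j-1}\ \text{ on }|z|\leq R_j,\qquad
\|\widetilde X-X_j\|_p^p\leq10j^{-1/2},
$$
and $|\widetilde X|>j^{1/(2p)}+2$ on $I_j$. In particular,
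$M_p^p(1,\widetilde X)\leq11j^{-1/2}$. Choose $r_j\in(R_j,1)$ such that
$|\widetilde X(r_j\zeta)|>j^{1/(2p)}+1$ for $\zeta\in I_j$.

Apply Lemma \ref{L6} to $\widetilde X$ with $R=r_j$ and $\eta=2^{-j-1}$, and
call the result $X_{j+1}$. Then (ii)--(iv) hold with $C_4=10+11C_3$. Since
$M_p^p(1,X_{j+1})<2^{-j-1}$, we can choose $R_{j+1}<1$ larger than both $r_j$
and $1-1/j$ so that (i) holds for $j+1$. This completes the induction.

By (ii), the mappings $X_j$ converge locally uniformly in $\D$ to a harmonic
mapping $X$. Their derivatives converge as well, so $X$ is $K$-quasiregular.
Moreover, $|X-X_{j+1}|\leq2^{-j}$ on $|z|\leq R_{j+1}$. For
$R_j\leq r\leq R_{j+1}$, it follows from (i) and (iii) that
$$
M_p^p(r,X)\leq2^{-j}+C_4j^{-1/2}+2^{-jp}.
$$
Hence $M_p(r,X)\to0$ as $r\to1$. Finally, (iv) gives
$|X(r_j\zeta)|\geq j^{1/(2p)}-1$ for $\zeta\in I_j$. Each $\zeta\in\T$ lies in
infinitely many $I_j$, so $X$ is unbounded on every radius. This proves (2).
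\qed

\end{document}
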